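\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\hit}{\operatorname{hit}}
\newcommand{\miss}{\operatorname{miss}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\cK}{\mathcal{K}}
\newsavebox{\algsave}
\newenvironment{algbox}
  {\begin{lrbox}{\algsave}\begin{minipage}{6.2in}}
  {\end{minipage}\end{lrbox}\noindent\fbox{\usebox{\algsave}}}

\title{Approximate Minimum Fill Orderings\\ in Conditionally Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum fill heuristic orders a sparse symmetric matrix by repeatedly
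eliminating a vertex whose elimination adds the fewest edges. Its standard
implementations take cubic time in the worst case, even on sparse graphs, and
its faster variants have no guarantee on the pivots they choose. We give a
randomized algorithm that always chooses a pivot within a factor of
$1+\epsilon$ of the best one and runs in $\Ot(nm\epsilon^{-2})$ time on a graph
with $n$ vertices and $m$ edges. On graphs of bounded degree, its running time
is nearly linear in the number of nonzeros of the resulting Cholesky factor. We
also prove that, under the strong exponential time hypothesis, $O(m^{2-\delta})$
time does not suffice even for a small polynomial approximation factor. This
settles the exponent of the problem on sparse graphs.

Our main tool is a data structure that samples a uniformly random nonadjacent
pair of neighbors of a vertex in a partially eliminated graph. The cost of a
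sample depends on the original degree of the vertex, no matter how large its
neighborhood has become or how rare such pairs are. Hidden samples of these
pairs tell us which scores are out of date, and they remain reliable when the
pivots are chosen adaptively.
\end{abstract}

\section{Introduction}

Greedy vertex elimination is a basic preprocessing step for sparse Cholesky
factorization, tree decompositions, and exact inference in graphical models.
Eliminating a vertex turns its neighborhood into a clique, and the goal is to
add few edges overall. Finding the best ordering is NP-hard~\cite{Yan81}, and
two greedy rules have been in use since the work of Tinney and
Walker~\cite{TW67} and Rose~\cite{Ros72}. The \emph{minimum degree} rule
eliminates a vertex with the fewest neighbors. The \emph{minimum fill} rule
eliminates a vertex that adds the fewest edges, a quantity called its
\emph{deficiency}. The second rule often gives sparser
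factors~\cite{RE98,NR99}, and it is a standard heuristic for treewidth and for
graphical models~\cite{BK10,KGOD11}. Its drawback is its running time.

The complexity of minimum degree is now well understood. An exact ordering takes
$O(nm)$ time, which is conditionally optimal~\cite{CFF21,SKF26}, and a
$(1+\epsilon)$-approximate greedy ordering takes nearly-linear
time~\cite{FMP18}. Minimum fill has had no comparable theory. The usual
implementation updates the deficiency of every common neighbor of each new edge,
and so it visits essentially every triangle of the filled graph. This costs as
much as the numerical factorization that the ordering is meant to speed up, and
it takes $\Theta(n^3)$ time on bounded-degree expanders. We know of no earlier
subcubic bound for sparse graphs, even when a constant-factor error is allowed
in each step. We determine the complexity of this approximate problem.

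\paragraph{Main Results.}
Let $\deg(u)$ be the degree of $u$ in the input graph and let $\Delta$ be the
maximum degree. Given an elimination ordering, let $m^+$ be the number of edges
in the filled graph, which is the number of off-diagonal nonzeros in the
Cholesky factor, and let $\deg^+(u)$ be the degree of $u$ in that graph. Our
bounds use the parameter
\[
  W=\sum_{u}\deg(u)\deg^+(u)\ \le\ 2\min\{nm,\ \Delta m^+\}.
\]
The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$. We first show
that all deficiencies can be tracked throughout an elimination.

\begin{theorem}\label{thm:track}
For any $\epsilon\in(0,1]$, there is a randomized data structure that maintains
a $(1\pm\epsilon)$-approximation to the deficiency of every remaining vertex of
a graph undergoing elimination. The pivots may be chosen by an adaptive
adversary that sees the estimates. With high probability, all estimates are
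correct and the total time is $\Ot(\min\{nm\epsilon^{-2},\,W\epsilon^{-3}\})$.
\end{theorem}

Always pivoting the vertex with the smallest estimate gives our main result.

\begin{theorem}\label{thm:main}
For any $\epsilon\in(0,1]$, with high probability we can compute a
$(1+\epsilon)$-approximate greedy minimum fill ordering in
$\Ot(\min\{nm\epsilon^{-2},\,W\epsilon^{-3}\})$ time, where $W$ refers to the
ordering that is returned.
\end{theorem}

For fixed $\epsilon$ this is $\Ot(n^2)$ on sparse graphs and $\Ot(m^+)$ on
graphs of bounded degree. In the second case the cost is governed by the size of
the factor rather than by the work needed to compute it. Unlike minimum degree,
minimum fill does not admit a nearly-linear time approximation, assuming the
strong exponential time hypothesis (SETH) for randomized algorithms.

\begin{theorem}\label{thm:hard}
Assuming SETH, for any $\delta\in(0,1)$, no algorithm computes an
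$n^{\delta/40}$-approximate greedy minimum fill ordering in $O(m^{2-\delta})$
time. For constant approximation factors, the lower bound holds on graphs with
$m=O(n\log^2 n)$.
\end{theorem}

In particular, neither $nm$ nor $W$ in Theorem~\ref{thm:main} can be raised to a
power smaller than one. These results do not determine the complexity of the
exact rule. Our algorithm also carries several logarithmic factors, and explicit
updating can be faster on graphs with little fill and a few vertices of very
large degree.

\paragraph{Techniques.}
The main new ingredient is a way to sample the nonadjacent pairs in a
neighborhood. The fill graph is a union of cliques, and we count how many
members of each clique each vertex \emph{fails} to be adjacent to. Such a count
needs only a relative approximation, and the cost of announcing a new value to
the clique can be made proportional to the count itself. These two facts make
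the amortized cost of a change polylogarithmic.

We combine this with several known ideas. Overlaps between cliques are removed
as in the union estimator of Karp and Luby~\cite{KL83}, and growing cliques are
handled with the logarithmic method of Bentley and Saxe~\cite{BS80}. From
Fahrbach et al.~\cite{FMP18} we take the division of work between a sketch,
which only nominates vertices, and a local estimator with fresh randomness,
which supplies the values that decide the pivot. Our argument that a sketch can
be trusted until it first affects the output is the one behind sketch
switching~\cite{BJWY20}.

\paragraph{Organization.}
Section~\ref{sec:prelim} has definitions and related work, and
Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:track} proves
Theorems~\ref{thm:track} and~\ref{thm:main} using a sampler that we construct in
Section~\ref{sec:sample}. The sampler rests on the deterministic data structure
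of Section~\ref{sec:cliques}. Section~\ref{sec:hard} proves the lower bound.

\section{Preliminaries}\label{sec:prelim}

We work on a word RAM that can draw uniform integers from ranges of polynomial
size, and we assume $\epsilon\ge 1/\mathrm{poly}(n)$. \emph{With high
probability} means with probability at least $1-n^{-c}$ for any desired constant
$c$. Sets and sparse vectors indexed by $[n]=\{1,\dots,n\}$ are stored in
balanced search trees that support updates and prefix sums in $O(\log n)$ time.
Given access to the prefix sums of a nonnegative integer vector, we can sample an
index with probability proportional to its entry by binary search.

We use the following Chernoff bounds for a sum $X$ of independent indicators and
$\theta\in(0,1]$. If $\mathbb{E}X\ge\mu$, then
$\Pr[X\le(1-\theta)\mu]\le e^{-\theta^2\mu/2}$. If $\mathbb{E}X\le\mu$, then
$\Pr[X\ge(1+\theta)\mu]\le e^{-\theta^2\mu/3}$.

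\subsection{Elimination and Deficiency}

The input is a simple graph $G$ on the vertex set $[n]$ with $m$ edges. Isolated
vertices can be eliminated first, so we assume there are none. To \emph{pivot} a
vertex $p$ is to add all absent edges between its neighbors and then delete $p$.
The \emph{fill graph} $H$ is the graph obtained from $G$ by the pivots performed
so far. We write $N(u)$ for the neighborhood of $u$ in $H$ and set
$N[u]=N(u)\cup\{u\}$, whereas $\deg(u)$ always refers to $G$. The \emph{filled
graph} of an ordering consists of all edges that ever appear in $H$.

\begin{definition}
A \emph{missing pair} of $u$ is an unordered pair of distinct vertices in $N(u)$
that are not adjacent in $H$. The \emph{deficiency} $\df(u)$ is the number of
missing pairs of $u$.
\end{definition}

The following consequence of the definitions is used repeatedly.

\begin{lemma}\label{lem:monotone}
Pivoting a vertex $p\notin N[u]$ does not change $N(u)$. It creates no missing
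pair of $u$, and it removes exactly those missing pairs that become edges.
\end{lemma}

\begin{proof}
The pivot deletes only $p$, and each new edge joins two vertices of $N(p)$.
Since $u\notin N[p]$, no edge at $u$ appears or disappears.
\end{proof}

\subsection{Minimum Fill Orderings}

The next definition is the analog for deficiencies of the approximate greedy
minimum degree orderings in~\cite{FMP18}.

\begin{definition}
For $\alpha\ge1$, an \emph{$\alpha$-approximate greedy minimum fill ordering} is
an elimination ordering in which every pivot $p$, just before it is eliminated,
satisfies $\df(p)\le\alpha\cdot\df(u)$ for all remaining vertices $u$.
\end{definition}

The guarantee is purely multiplicative, so a vertex of deficiency zero must be
chosen whenever one exists. It concerns the individual steps and does not compare
the total fill with that of an optimal ordering.

\subsection{Related Works}

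\paragraph{Implementations of Minimum Fill.}
Incremental updating of deficiencies goes back to Wing and Huang~\cite{WH75},
and Kask et al.~\cite{KGOD11} give an optimized version for graphical models.
Updating costs $O(n)$ per edge of the filled graph, for a total of $O(nm^+)$.
Rothberg and Eisenstat~\cite{RE98} and Ng and Raghavan~\cite{NR99} replace the
deficiency with scores that discount only some of the edges already present in a
neighborhood, namely those inside known cliques. These scores are cheap and work
well, but they come with no bound on their relative error.

\paragraph{Algorithms for Minimum Degree.}
Representing the fill graph by cliques that merge is classical~\cite{GL89}, and
it underlies the AMD heuristic~\cite{ADD96}. Fahrbach et al.~\cite{FMP18}
maintain these cliques by merging smaller ones into larger ones, and they obtain
a $(1+\epsilon)$-approximate ordering in $O(m\epsilon^{-2}\log^5n)$ time.
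Cummings, Fahrbach, and Fatehpuria~\cite{CFF21} store the cliques together with
the explicit fill graph, as we do, and compute an exact ordering in $O(nm)$ or
$O(\min\{m\sqrt{m^+},\Delta m^+\}\log n)$ time. Samuelson, Kadosh, and
Fairbanks~\cite{SKF26} achieve $O(nm)$ and $O(\Delta m^+)$ time in linear space.
None of these algorithms counts the edges inside a neighborhood.

\paragraph{Conditional Lower Bounds.}
The link between orthogonal vectors and covering a clique by elimination is due
to~\cite{FMP18}. It was extended in~\cite{CFF21} to a quadratic lower bound for
exact minimum degree, using sparse gadgets that force the greedy rule to build
large cliques. Our reduction uses the same link. It needs different gadgets,
because it must control deficiencies and tolerate polynomial errors.

\section{Overview}\label{sec:overview}

There are two obstacles. A single pivot can change the deficiencies of many
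vertices that are not its neighbors, and a single deficiency is expensive to
estimate. We describe how we handle each, and then outline the reduction.

\subsection{Detecting Stale Estimates}

After a pivot we can afford to reevaluate its neighbors, since this happens to a
vertex $u$ at most $\deg^+(u)$ times. Between these events the set of missing
pairs of $u$ only shrinks. We therefore store a small random sample of this set
and reevaluate $u$ once a fixed fraction of the sample has turned into edges.
The sample is never used to compute an estimate. It influences the pivots only by
triggering a reevaluation, and at that moment it is thrown away.

\subsection{Sampling Pairs That Are Not Edges}

Testing random pairs of neighbors is too slow. The vertices that matter to the
greedy rule may have $\Omega(n^2)$ pairs of neighbors and only one missing pair.
Instead we use the fact that $N[u]$ is a union of at most $\deg(u)$ cliques. For
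a clique $K$, let $\miss_K(b)$ be the number of members of $K$ outside $N[b]$.
Every missing pair of $u$ is counted at least twice and at most $2\deg(u)$ times
in
\[
  \sum_{K\ni u}\ \sum_{b\in N[u]}\miss_K(b).
\]
Thus it suffices to sample from the inner sums.

When $\miss_K(b)$ changes, the inner sum changes for every $u\in K\cap N[b]$,
which may be almost all of $K$. We can instead record the change once for the
whole clique and cancel it at the members outside $N[b]$. There are exactly
$\miss_K(b)$ of these. We need the count only up to a constant factor, so we can
also wait until it has drifted by a constant fraction of its value. The drift
then pays for the cancellations. Further care is needed to avoid listing the
non-neighbors of each vertex that joins $K$.

\subsection{Controlling an Approximate Greedy Rule}

In the reduction, one vertex $z$ ends up with deficiency zero exactly when there
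is no orthogonal pair. An approximate algorithm has a great deal of freedom, and
we must stop it from pivoting either $z$ or its neighbors too early. We protect
the neighbors with a sparse family of stars whose elimination keeps raising their
deficiencies. We protect $z$ with a slowly decreasing sequence of cheap pivots,
whose total cost is always much larger than the cost of the next one.

\section{Tracking Deficiencies Against an Adaptive Adversary}\label{sec:track}

This section proves Theorems~\ref{thm:track} and~\ref{thm:main}. We access the
fill graph through the following result, which we prove in
Section~\ref{sec:sample}.

\begin{theorem}\label{thm:sampler}
There is a data structure that maintains $H$ under any sequence of pivots and
reports all new edges, deterministically and in $\Ot(W)$ total time. Between
pivots, given a vertex $u$, it computes in $\Ot(\deg(u))$ time an integer $Z(u)$
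with
\[
  \df(u)\le Z(u)\le 3\deg(u)\df(u).
\]
If $Z(u)>0$, it then supports any number of calls to $\textsc{Trial}(u)$ in
$\polylog(n)$ time each. A call uses fresh randomness, returns each missing pair
of $u$ with probability exactly $1/Z(u)$, and otherwise fails.
\end{theorem}

Let $C$ be a sufficiently large constant, and set $\eta=\epsilon/8$ and
$s=\lceil C\eta^{-1}\ln n\rceil$. The data structure is given in
Figure~\ref{fig:track}. It starts by calling \textsc{Evaluate} on every vertex.
Witnesses are kept in a dictionary indexed by vertex pairs, and repeated
witnesses are counted with multiplicity.

\begin{figure}[H]
\begin{algbox}
$\textsc{Evaluate}(u)$

\underline{Output}: a new estimate $\est(u)$ and new witnesses for $u$.
\begin{enumerate}
\item Discard the witnesses of $u$ and set $\texttt{count}[u]\leftarrow0$.
\item Compute $Z(u)$. If $Z(u)=0$, set $\est(u)\leftarrow0$ and return.
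\item Call $\textsc{Trial}(u)$ exactly $R=\lceil C\deg(u)\eta^{-2}\ln n\rceil$
  times. If $X$ calls succeed, set $\est(u)\leftarrow Z(u)X/R$.
\item Make further calls to $\textsc{Trial}(u)$ until $s$ of them succeed. Store
  the pairs they return as the \emph{witnesses} of $u$.
\end{enumerate}

$\textsc{Pivot}(p)$

\underline{Output}: updated estimates for the remaining vertices.
\begin{enumerate}
\item Let $U\leftarrow N(p)$. Discard the witnesses of $p$, and pivot $p$ using
  Theorem~\ref{thm:sampler}.
\item For each new edge and each witness equal to it, increment
  $\texttt{count}[u]$ for the vertex $u$ that holds this witness.
\item Call $\textsc{Evaluate}(u)$ once for every $u\in U$ and for every other
  vertex $u$ whose counter has reached $2\eta s$.
\end{enumerate}
\end{algbox}
\caption{Maintaining approximate deficiencies under pivots.}
\label{fig:track}
\end{figure}

Each vertex is evaluated at most once per step, so there are at most $n^2$
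evaluations. We first consider the moment at which an evaluation takes place.

\begin{lemma}\label{lem:evaluate}
With high probability, every call to $\textsc{Evaluate}(u)$ takes
$\Ot(\deg(u)\eta^{-2})$ time and sets $\est(u)$ to within a factor of $1\pm\eta$
of the current value of $\df(u)$.
\end{lemma}

\begin{proof}
Condition on everything that precedes the call. The case $\df(u)=0$ is handled
exactly. Otherwise the trials succeed independently, each with probability
$\df(u)/Z(u)\ge1/(3\deg(u))$. Hence $\mathbb{E}X\ge(C/3)\eta^{-2}\ln n$, and the
estimate is accurate except with probability $2n^{-C/9}$. In the last step,
$6s\deg(u)$ trials give at least $2s$ successes in expectation, so they suffice
except with probability $e^{-s/4}$. A union bound over all evaluations finishes
the proof.
\end{proof}

The next lemma shows that the counters are reliable, although the pivots depend
on the estimates and the estimates depend on when the counters fire.

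\begin{lemma}\label{lem:witness}
With high probability, the following holds for every evaluation. Suppose that $u$
is evaluated when its deficiency is $D>0$. Consider a later step such that $u$
was not reevaluated before it, and such that its pivot is not in $N[u]$. After
the counters are updated in this step:
\begin{itemize}
\item If $\textnormal{\texttt{count}}[u]<2\eta s$, then $\df(u)\ge(1-3\eta)D$.
\item If $\textnormal{\texttt{count}}[u]\ge2\eta s$, then $\df(u)\le(1-\eta)D$.
\end{itemize}
\end{lemma}

\begin{proof}
For each vertex and each step, reserve one random string for the estimate and
another for the witnesses. Fix a vertex $u$ and a step $t$. Fix the randomness of
the adversary and all strings except the witness string of $(u,t)$. This
determines whether $u$ is evaluated at step $t$. If it is, this also determines
its set $M$ of $D$ missing pairs, and its witnesses are $s$ independent uniform
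elements of $M$.

Consider the \emph{muted} execution, in which the counter belonging to this one
evaluation is ignored. The witnesses affect nothing except that counter, so the
pivots of the muted execution are now fixed. For each step $t'>t$ that precedes
its next pivot in $N[u]$, let $F_{t'}\subseteq M$ be the set of pairs that are
edges after step $t'$. These sets are fixed as well. By
Lemma~\ref{lem:monotone}, the deficiency of $u$ after step $t'$ is $D-|F_{t'}|$.
The counter at that time is binomial with parameters $s$ and $|F_{t'}|/D$.

If $|F_{t'}|>3\eta D$, the counter is below $2\eta s$ with probability at most
$e^{-\eta s/6}$. If $|F_{t'}|<\eta D$, it is at least $2\eta s$ with probability
at most $e^{-\eta s/3}$. Thus both claims hold at all these steps of the muted
execution, except with probability $n^{1-C/6}$. The true execution makes the same
pivots up to and including the first step at which the counter reaches $2\eta s$,
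and $u$ is reevaluated in that step at the latest. The claims therefore transfer
to the true execution. We conclude with a union bound over the pairs $(u,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
Assume that the conclusions of Lemmas~\ref{lem:evaluate} and~\ref{lem:witness}
hold. Consider a remaining vertex $u$ at the end of a step, and let $D$ be its
deficiency at its latest evaluation. No neighbor of $u$ has been pivoted since
then, and its counter is below the threshold. Lemmas~\ref{lem:monotone}
and~\ref{lem:witness} give $(1-3\eta)D\le\df(u)\le D$, which also holds when
$D=0$. Therefore
\[
  (1-\eta)\df(u)\ \le\ \est(u)\ \le\ \frac{1+\eta}{1-3\eta}\,\df(u)
  \ \le\ (1+\epsilon)\df(u).
\]

For the running time, call an evaluation of $u$ \emph{forced} if it is the
initial one or follows the pivot of a neighbor. There are at most $1+\deg^+(u)$
forced evaluations. At any other evaluation, the deficiency is at most $1-\eta$
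times its value at the preceding evaluation. Deficiencies are integers below
$n^2$, and a vertex of deficiency zero has no witnesses. Hence each forced
evaluation is followed by $O(\eta^{-1}\log n)$ others before the next forced one.
In total, $u$ is evaluated $O(\min\{n,\ \deg^+(u)\eta^{-1}\log n\})$ times, at a
cost of $\Ot(\deg(u)\eta^{-2})$ each. Summing over $u$ gives the stated bound.

Each witness is inserted, counted, and discarded at most once, so this work can
be charged to its evaluation. The sampler and the dictionary lookups for new
edges take $\Ot(W)$ time, since $m^+\le W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the data structure with error $\epsilon/3$, keep the estimates in a heap, and
always pivot a vertex with the smallest estimate. This rule is an adaptive
adversary in the sense of Theorem~\ref{thm:track}. The deficiency of each pivot
is at most $(1+\epsilon/3)/(1-\epsilon/3)\le1+\epsilon$ times the minimum.
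\end{proof}

\section{Sampling the Missing Pairs of a Vertex}\label{sec:sample}

We now prove Theorem~\ref{thm:sampler}. For a set $K$ of remaining vertices and a
remaining vertex $b$, define
\[
  \hit_K(b)=|K\cap N[b]|\qquad\text{and}\qquad\miss_K(b)=|K\setminus N[b]|.
\]
The sampler uses the following data structure, whose construction is deferred to
Section~\ref{sec:cliques}.

\begin{theorem}\label{thm:cliques}
There is a deterministic data structure that maintains $H$ under any sequence of
pivots and reports all new edges in $\Ot(W)$ total time. Between pivots, it also
represents a family $\cK$ of cliques of $H$ and integer weights $w_K(b)$ such
that:
\begin{enumerate}
\item Each vertex $u$ lies in at most $\deg(u)$ cliques of $\cK$, and these are
  stored in a list.
\item Each edge of $H$ has one designated \emph{owner}, which is a clique of
  $\cK$ containing both endpoints.
\item For every $K\in\cK$ and every remaining vertex $b$, we have
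  $\frac12\miss_K(b)\le w_K(b)\le\frac32\miss_K(b)$.
\end{enumerate}
In $\polylog(n)$ time it returns the owner of an edge, the values $\miss_K(b)$
and $w_K(b)$, and, for any $t\in[n]$ and $u\in K$, the prefix sums
\[
  \bigl|(K\setminus N[b])\cap[t]\bigr|
  \qquad\text{and}\qquad
  \sum_{b\in N[u]\cap[t]}w_K(b).
\]
\end{theorem}

For $u\in K$ let $Z_K(u)=\sum_{b\in N[u]}w_K(b)$, and let
$Z(u)=\sum_{K\ni u}Z_K(u)$. Given $u$, we compute all these values and their
running totals in $\Ot(\deg(u))$ time. Each step of the routine in
Figure~\ref{fig:trial} then takes $\polylog(n)$ time. Property~3 ensures that the
probability in step~3 is at most one and that the set in step~4 is nonempty.

\begin{figure}[H]
\begin{algbox}
$\textsc{Trial}(u)$

\underline{Input}: a remaining vertex $u$ with $Z(u)>0$.

\underline{Output}: a missing pair of $u$, or failure.
\begin{enumerate}
\item Choose a clique $K\ni u$ with probability $Z_K(u)/Z(u)$.
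\item Choose $b\in N[u]$ with probability $w_K(b)/Z_K(u)$.
\item Continue with probability $\miss_K(b)/(2w_K(b))$, and fail otherwise.
\item Choose $a$ uniformly at random from $K\setminus N[b]$.
\item Return $\{a,b\}$ if $K$ owns the edge $\{u,a\}$, and fail otherwise.
\end{enumerate}
\end{algbox}
\caption{One attempt to sample a missing pair.}
\label{fig:trial}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Call $(K,a,b)$ a \emph{candidate} if $u\in K$, $b\in N[u]$, and
$a\in K\setminus N[b]$. In a candidate we have $a\ne u$, because $u\in N[b]$. We
also have $b\ne u$, because $a\in K\subseteq N[u]$. Hence $\{a,b\}$ is a missing
pair of $u$. Conversely, each of the two orderings $(a,b)$ of a missing pair
forms a candidate with every clique that contains $u$ and $a$. There are between
one and $\deg(u)$ such cliques, and exactly one of them owns $\{u,a\}$.

The number of candidates is $\sum_{K\ni u}\sum_{b\in N[u]}\miss_K(b)$, and we
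have just shown that it lies between $2\df(u)$ and $2\deg(u)\df(u)$. Property~3
now gives $\df(u)\le Z(u)\le3\deg(u)\df(u)$. A trial reaches a given candidate
with probability
\[
  \frac{Z_K(u)}{Z(u)}\cdot\frac{w_K(b)}{Z_K(u)}\cdot
  \frac{\miss_K(b)}{2w_K(b)}\cdot\frac{1}{\miss_K(b)}=\frac{1}{2Z(u)}.
\]
Exactly two candidates for each missing pair pass the last test, so each missing
pair is returned with probability $1/Z(u)$.
\end{proof}

\section{Maintaining Cliques and Their Weights}\label{sec:cliques}

We prove Theorem~\ref{thm:cliques} in three steps. We first maintain the cliques,
then the weights, and finally the prefix sums of the weights over neighborhoods.

\subsection{Merging Cliques}

We store $H$ explicitly. Initially $\cK$ has one clique for each edge of $G$, and
this clique owns the edge. The \emph{mass} of a clique is the number of initial
cliques that have been merged into it. A clique keeps its identity as it gains
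and loses members. Pivots are performed as in Figure~\ref{fig:merge}.

\begin{figure}[H]
\begin{algbox}
$\textsc{MergeCliques}(p)$

\underline{Input}: the vertex $p$ to be pivoted.
\begin{enumerate}
\item Let $K$ have the largest mass among the cliques containing $p$, and let
  $K_1,\dots,K_j$ be the others. Delete $p$ from $H$ and from all these cliques.
\item For each $i=1$ to $j$:
  \begin{enumerate}
  \item Copy the members of $K_i$ to a list and discard $K_i$. Transfer its mass
    and the ownership of its edges to $K$.
  \item For each $a$ in the list that is not in $K$, add to $H$ every absent edge
    between $a$ and $K$, with owner $K$. Then insert $a$ into $K$.
  \end{enumerate}
\end{enumerate}
\end{algbox}
\caption{Updating the fill graph and its cliques.}
\label{fig:merge}
\end{figure}

The cliques containing $p$ cover all its edges, so at the end $K$ is the former
neighborhood of $p$ and is a clique. A vertex joins $K$ only after losing another
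clique, and all surviving members of each $K_i$ end up in $K$. Thus Properties~1
and~2 are preserved. Ownership is stored in a union--find forest on the cliques,
which has depth $O(\log n)$ because we merge by mass.

A \emph{membership} is a pair $(K,a)$ such that $a\in K$ at some time. An
\emph{incidence} is a triple $(K,a,b)$ such that, at some time, both $a\in K$ and
$b\in N[a]$. It is created when $a$ joins $K$ or the edge $\{a,b\}$ appears. It
is destroyed when $a$ or $b$ is pivoted or $K$ is discarded. Each of these two
events happens at most once for a given incidence. We charge all work to the
incidences.

\begin{lemma}\label{lem:incidences}
We have $\sum_{(K,a)}(1+\deg^+(a))=O(W\log n)$, where the sum is over all
memberships. In particular, there are $O(W\log n)$ incidences, and all calls to
\textsc{MergeCliques} take $\Ot(W)$ time.
\end{lemma}

\begin{proof}
Suppose that $a$ is inserted into $K$ from $K_i$. One of the $\deg(a)$ initial
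cliques containing $a$ is part of $K_i$, and we charge the insertion to it. The
mass of the clique that it is part of at least doubles. It is therefore charged
at most $\log_2m$ times for $a$, and $a$ has at most $\deg(a)(1+\log_2m)$
memberships. This proves the bound on the sum.

Each membership $(K,a)$ gives at most $1+\deg^+(a)$ incidences. When $a$ joins
$K$, we scan at most $\deg^+(a)$ vertices, since all of them become adjacent to
$a$. Copying a discarded clique is charged to its memberships, and deleting $p$
is charged to its edges and memberships.
\end{proof}

We store each clique $K$ and each nonempty set $K\cap N[b]$ in a search tree.
These trees change only when an incidence is created or destroyed, and the
affected incidences can be listed from the adjacency lists of $H$ and the clique
lists of the vertices. Hence the trees take $\Ot(W)$ time to maintain. They give
$\hit_K(b)$, $\miss_K(b)$, and the prefix counts of $K\setminus N[b]$.

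\subsection{Updating the Weights Lazily}

One insertion into $K$ can change $\miss_K(b)$ for almost every vertex $b$. For
this reason we approximate $\hit_K(b)$ instead. We keep an integer $h_K(b)$,
which is initially zero and is stored only once $K$ has had an incidence
$(K,\cdot,b)$. We define $w_K(b)=|K|-h_K(b)$. Property~3 then says that
$|h_K(b)-\hit_K(b)|\le\miss_K(b)/2$, or equivalently that
\begin{equation}\label{eq:key}
  \hit_K(b)+2\,|h_K(b)-\hit_K(b)|\ \le\ |K|.
\end{equation}
If $h_K(b)$ is not stored, then the left side is zero and~\eqref{eq:key} holds.

Each clique keeps its stored vertices $b$ in a max-heap, keyed by the left side
of~\eqref{eq:key}. After initialization and after each pivot, we examine every
clique of $\cK$ that gained or lost an incidence. This includes every clique
whose size changed. While its largest key exceeds $|K|$, we \emph{refresh} the
corresponding pair $(K,b)$ by setting $h_K(b)\leftarrow\hit_K(b)$. A refresh
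restores~\eqref{eq:key} for that pair.

\begin{lemma}\label{lem:refresh}
The sum of $1+\miss_K(b)$ over all refreshes $(K,b)$ is $O(W\log n)$.
\end{lemma}

\begin{proof}
Just before a refresh,~\eqref{eq:key} is violated. All terms are integers, so
\[
  1+\miss_K(b)\ \le\ 2\,|h_K(b)-\hit_K(b)|.
\]
The absolute value is at most the number of incidences $(K,\cdot,b)$ that were
created or destroyed since the previous refresh of this pair, or since the start
if there was none. The sum is thus at most four times the number of incidences,
and Lemma~\ref{lem:incidences} applies.
\end{proof}

Apart from refreshes, a key changes only when an incidence is created or
destroyed. The heaps therefore also take $\Ot(W)$ time.

\subsection{Summing the Weights over Neighborhoods}

For $u\in K$ we have
\begin{equation}\label{eq:prefix}
  \sum_{b\in N[u]\cap[t]}w_K(b)
  =|K|\cdot\bigl|N[u]\cap[t]\bigr|-\sum_{b\in N[u]\cap[t]}h_K(b).
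\end{equation}
The first term is available from the adjacency tree of $u$. To maintain the
second, we split each clique into \emph{blocks} that never gain members.

A vertex that joins $K$ forms a block of rank $0$. Whenever $K$ has two blocks of
the same rank $r$, we discard them and build a new block of rank $r+1$ on their
union. A pivoted vertex leaves its block, but the rank does not change, even if
the block becomes empty. A block of rank $r$ accounts for $2^r$ memberships of
$K$, so $r\le\log_2n$. Hence a clique has $O(\log n)$ blocks at any time, and a
membership passes through $O(\log n)$ blocks. Define a \emph{block incidence}
$(B,a,b)$ like an incidence, with a block $B$ in place of the clique. By
Lemma~\ref{lem:incidences}, there are $O(W\log^2n)$ block incidences.

Each block $B$ of $K$ has a shared sparse vector $x_B$, and each $u\in B$ has a
private sparse vector $x_{B,u}$. Every remaining vertex $b$ is represented in $B$
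in one of two modes:
\begin{itemize}
\item In \emph{direct} mode, we store $x_{B,u}(b)=h_K(b)$ for every
  $u\in B\cap N[b]$.
\item In \emph{complemented} mode, we store $x_B(b)=h_K(b)$, and we store
  $x_{B,u}(b)=-h_K(b)$ for every $u\in B\setminus N[b]$.
\end{itemize}
All other coordinates are zero. The entries listed above are stored even when
their value is zero, and those of each pair $(B,b)$ are linked together. The
default mode is direct, which needs no storage when $B\cap N[b]$ is empty. In
either mode, for every $u\in B$,
\[
  x_B(b)+x_{B,u}(b)=
  \begin{cases}h_K(b)&\text{if }b\in N[u],\\ 0&\text{otherwise.}\end{cases}
\]
The last term of~\eqref{eq:prefix} is therefore a prefix sum of $x_B$ plus a
prefix sum of $x_{B,u}$, where $B$ is the block of $K$ that contains $u$.

\begin{lemma}\label{lem:blocks}
These vectors can be maintained in $\Ot(W)$ total time.
\end{lemma}

\begin{proof}
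A new block is built with all vertices in direct mode, which creates one entry
per block incidence. When an edge $\{a,b\}$ appears, consider each block $B$
containing $a$. We insert the entry $x_{B,a}(b)$ if $b$ is direct in $B$, and we
delete this entry if $b$ is complemented. We do the same with $a$ and $b$
exchanged. Each such update corresponds to a new block incidence.

When $p$ is pivoted, we delete its private vectors and all entries with index
$p$. When a block or clique is discarded, we delete all its entries. With
pointers from each vertex to the blocks in which it has entries, these deletions
can be charged to the creation of the entries.

It remains to handle a refresh of $(K,b)$. For each block $B$ of $K$, we proceed
as follows.
\begin{enumerate}
\item If $b$ is direct in $B$ and $|B\cap N[b]|>|B\setminus N[b]|$, scan $B$ and
  switch $b$ to complemented mode.
\item Rewrite all entries of $(B,b)$ with the new value of $h_K(b)$.
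\end{enumerate}
A switch takes $O(|B|)=O(|B\cap N[b]|)$ tree operations, including the creation
of new entries. We never switch back, so this happens at most once for each pair
$(B,b)$, and we charge it to the block incidences $(B,\cdot,b)$. After the first
step, the pair $(B,b)$ has at most $1+|B\setminus N[b]|$ entries in either mode.
Summed over the blocks of $K$, the second step thus takes $O(\log n+\miss_K(b))$
tree operations. Lemma~\ref{lem:refresh} bounds the total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
\textsc{MergeCliques} maintains Properties~1 and~2, and the refreshes restore
Property~3 after each pivot. Owners come from the union--find forest. The other
queries are answered by the trees for $K$ and $K\cap N[b]$, the stored values
$h_K(b)$, and~\eqref{eq:prefix}. The time bound follows from
Lemmas~\ref{lem:incidences}, \ref{lem:refresh}, and~\ref{lem:blocks}.
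\end{proof}

\section{SETH-Hardness for Approximate Minimum Fill Orderings}\label{sec:hard}

We use SETH in its form for bounded-error randomized algorithms: for every
$\theta>0$ there is a $k$ such that $k$-SAT on $\nu$ variables cannot be solved
in $O(2^{(1-\theta)\nu})$ time. We need only the following consequence.

\begin{theorem}[\cite{Wil05}]\label{thm:ov}
Assuming SETH, for any $\theta>0$, no randomized $O(N^{2-\theta})$ time algorithm
decides whether two lists of $N$ vectors in $\{0,1\}^d$, with
$d=\lceil\log^2N\rceil$, contain an orthogonal pair with one vector from each
list.
\end{theorem}

Our reduction is summarized by the next lemma.

\begin{lemma}\label{lem:reduction}
Given two lists of $N$ vectors in $\{0,1\}^d$ and an integer $\alpha\ge2$, we can
construct a graph with $n\ge N$ vertices and
$m=O(\alpha^5N(d+\log^2(\alpha N)))$ edges, in time nearly linear in this bound.
The graph has vertices $z,r_1,r_2$ with the following property. In every
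$\alpha$-approximate greedy minimum fill ordering, $z$ comes after both $r_1$ and
$r_2$ if and only if there is an orthogonal pair.
\end{lemma}

The graph is described in Figure~\ref{fig:reduction}. It has six classes of
\emph{base vertices}, and all its other vertices are \emph{stars}. A star
\emph{on} a set of base vertices is a new vertex adjacent to exactly that set. We
omit stars on the empty set. As long as only stars are pivoted, each remaining
star keeps its original neighborhood, and each pivot just turns the set of its
star into a clique.

\begin{figure}[H]
\begin{algbox}
\begin{enumerate}
\item \emph{Vectors.} Create $\alpha$ base vertices for each vector. The two
  lists give sets $A$ and $B$, each of size $Q=\alpha N$.
\item \emph{Slots.} Let $T$ be the least power of two with $T\ge2\alpha Q$. Let
  $y_1\ge\dots\ge y_L$ list the numbers $T,T/2,\dots,1$, each repeated $5\alpha$
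  times, and let $y_{L+1}=y_{L+2}=1$. Slot $i$ consists of two new sets
  $Y_i,Y_i'$ of $y_i$ base vertices each. Put $S=A\cup\bigcup_iY_i$ and
  $S'=B\cup\bigcup_iY_i'$.
\item \emph{Classes.} Let $n_0$ be the least power of two with
  $n_0\ge\alpha|S\cup S'|$. Add base vertices to form disjoint classes
  $P_0,\dots,P_5$ of size $n_0$, indexed modulo $6$, with $S\subseteq P_0$ and
  $S'\subseteq P_3$. Number each class by $[n_0]$. For a power of two $\ell$, the
  \emph{$\ell$-intervals} partition $[n_0]$ into runs of length $\ell$.
\item \emph{Guard stars.} Let $\rho$ be the least power of two with
  $\rho\ge4\alpha$. For each level $\ell=1,2,4,\dots,n_0/\rho$ and each $j$,
  consider every pair of $\ell$-intervals $I\subseteq P_j$ and
  $I'\subseteq P_{j+1}$ whose numbers lie in a common $\rho\ell$-interval. If
  $\ell=1$, join the two vertices by an edge. Otherwise add a star on
  $I\cup I'$.
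\item \emph{Small stars.} For each coordinate, add a star on the vertices of
  $A\cup B$ whose vectors have a one there. Next, split each $Y_i$ and $Y_i'$
  into as few \emph{pieces} of size at most $Q$ as possible, and let $A$ and $B$
  also be pieces. Add a star on the union of every two pieces, not necessarily
  distinct, unless they are $A$ and $B$ or lie on opposite sides of the same
  slot.
\item \emph{Control stars.} For $i\in[L]$, add a star $c_i$ on slots
  $1,\dots,i$. For $k\in\{1,2\}$, add a star $r_k$ on slots $1,\dots,L$ and slot
  $L+k$. Add a star $z$ on slots $1,\dots,L$ together with $A\cup B$.
\end{enumerate}
\end{algbox}
\caption{The graph built from an instance of orthogonal vectors.}
\label{fig:reduction}
\end{figure}

For the next two lemmas, fix an $\alpha$-approximate greedy minimum fill ordering
of this graph.

\begin{lemma}\label{lem:guards}
Every star is pivoted before every base vertex.
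\end{lemma}

\begin{proof}
Suppose that only stars have been pivoted and that some star remains. Every edge
between base vertices then lies inside a class, joins consecutive classes, or
joins $P_0$ to $P_3$. In particular, there is no edge between $P_{j-1}$ and
$P_{j+1}$ for any $j$. A base vertex $u\in P_j$ therefore satisfies
\[
  \df(u)\ \ge\ |N(u)\cap P_{j-1}|\cdot|N(u)\cap P_{j+1}|.
\]

First suppose that a guard star remains, and let $2\ell$ be the lowest level of
such a star. This star has $4\ell$ neighbors, so its deficiency is less than
$8\ell^2$. Either $\ell=1$, or all guard stars of level $\ell$ have been pivoted.
In both cases $u$ is adjacent to a whole $\rho\ell$-interval in each of $P_{j-1}$
and $P_{j+1}$. Hence $\df(u)\ge\rho^2\ell^2>\alpha\cdot8\ell^2$.

If no guard star remains, then $u$ is adjacent to all of $P_{j-1}\cup P_{j+1}$,
so $\df(u)\ge n_0^2$. Any remaining star has its neighbors in $S\cup S'$, and its
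deficiency is less than $|S\cup S'|^2\le n_0^2/\alpha^2$. In neither case can $u$
be the next pivot.
\end{proof}

\begin{lemma}\label{lem:small}
Every small star is pivoted before every control star.
\end{lemma}

\begin{proof}
No guard star or small star meets both $Y_1$ and $Y_1'$. By
Lemma~\ref{lem:guards}, these two sets have no edge between them until a control
star is pivoted. Until then, every control star has deficiency at least
$T^2\ge4\alpha^2Q^2$. A small star has at most $2Q$ neighbors, so its deficiency
is less than $2Q^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We first bound the size. We have $T=O(\alpha^2N)$, $|S|=|S'|=O(\alpha^3N)$,
$n_0=O(\alpha^4N)$, and $L=O(\alpha\log(\alpha N))$. Each base vertex gets
$2\rho$ edges per level in step~4, for a total of $O(\alpha^5N\log(\alpha N))$.
There are $O(\alpha L)$ pieces, so the small stars have $O((d+\alpha^2L^2)Q)$
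edges. The control stars have $O(L|S|)$ edges. These terms are all within the
stated bound.

Let $X$ be the number of pairs in $A\times B$ whose vectors are orthogonal. Each
vector has $\alpha$ copies, so either $X=0$ or $X\ge\alpha^2>\alpha$. Consider
any time at which all small stars have been pivoted and $z$ remains. By
Lemmas~\ref{lem:guards} and~\ref{lem:small}, this includes every time at which a
control star is chosen, up to and including $z$. Call a slot \emph{open} if no
control star containing it has been pivoted.

The nonadjacent pairs in $S\cup S'$ are now exactly the $X$ orthogonal pairs and
the pairs in $Y_i\times Y_i'$ for open slots $i$. The open slots among
$1,\dots,L$ form a suffix, since each control star contains a prefix of them.
Writing $\Sigma$ for the sum of $y_i^2$ over the open slots $i\le L$, we have
\[
  \df(z)=\Sigma+X
  \qquad\text{and}\qquad
  \df(r_k)=\Sigma+1\quad\text{if $r_k$ remains}.
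\]

Suppose that $X=0$. Once the earlier of $r_1,r_2$ is pivoted, $\Sigma=0$. If $z$
still remains, it has deficiency zero, while the other $r_k$ has deficiency one.
Hence $z$ does not come after both.

Suppose that $X>\alpha$ and that some $r_k$ remains. We show that $z$ cannot be
the next pivot. If $\Sigma=0$, then $\df(z)>\alpha=\alpha\df(r_k)$. Otherwise,
let $i\le L$ be the first open slot. The star $c_i$ remains and has deficiency
$y_i^2$. If $y_i=1$, then $\df(z)>\alpha=\alpha\df(c_i)$. If $y_i>1$, then all
$5\alpha$ slots of size $y_i/2$ among $1,\dots,L$ are open, and
\[
  \df(z)\ \ge\ 5\alpha\,y_i^2/4\ >\ \alpha\df(c_i).
\]
Thus $z$ comes after both $r_1$ and $r_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemma~\ref{lem:reduction} with $d=\lceil\log^2N\rceil$ and
$\alpha=\lceil N^{\delta/20}\rceil$. The graph has $m=O(N^{1+\delta/4}\log^2N)$
edges and no isolated vertices. For large $N$ we therefore have $n\le N^2$ and
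$n^{\delta/40}\le\alpha$. An algorithm as in the theorem would return an
$\alpha$-approximate ordering in $O(m^{2-\delta})=O(N^{2-\delta/2})$ time. The
positions of $z$, $r_1$, and $r_2$ reveal whether there is an orthogonal pair,
which contradicts Theorem~\ref{thm:ov}. For a constant approximation factor we
take $\alpha$ to be constant, and then $m=O(N\log^2N)=O(n\log^2n)$.
\end{proof}

\end{document}
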